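# A short proof of the classification of level 17 Ramanujan–Sato series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huber, Schultz and Ye found all rational and quadratic series for $1/\pi$ attached to a modular function of level 17. There are eleven. Their proof uses modular equations of degree up to 107 and a computer search through 777 discriminants. We prove the same theorem without modular equations, class polynomials or resultants. One inequality shows that the list is complete. The same inequality bounds Galois conjugates, so that nine evaluations of truncated $q$-series determine all the constants exactly. We also correct one misprinted series.

## 1. Introduction

Let $\tau$ lie in the upper half plane $\mathbb H$. Put $v=\operatorname{Im}\tau$, $q=e^{2\pi i\tau}$ and $\theta=q\,d/dq$. Let $\Gamma$ be the group generated by $\Gamma_0(17)$ and $W:\tau\mapsto-1/(17\tau)$. With $\chi(n)=\left(\frac n{17}\right)$, put
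$$r=q^2\prod_{n\ge1}(1-q^n)^{\chi(n)},\qquad s=\frac{\eta(17\tau)^3}{\eta(\tau)^3},\qquad z=\theta\log s=2+3q+9q^2+\cdots.$$
Let $\Omega=q-q^2-q^4-2q^5+4q^7+\cdots$ be the normalized cusp form of weight 2 on $\Gamma_0(17)$. Put
$$x=\Omega/z,\qquad u=1/x,\qquad G(x)=1-16x-66x^2-48x^3-127x^4,$$
and let $x_0=0.05122\ldots$ be the positive root of $G$. Square roots are principal.

**Theorem** (Huber–Schultz–Ye [HSY]).

**(a)** *The expansion $z=\sum_{n\ge0}A_nx^n$ has radius of convergence $x_0$. Its coefficients satisfy $A_0=2$, $A_n=0$ for $n<0$, and*
$$\begin{aligned}0={}&(n+1)^3A_{n+1}-(19n^3+24n^2+14n+3)A_n-3(5n^3+27n^2-8n+4)A_{n-1}\\&+(101n^3-300n^2+213n-52)A_{n-2}-3(55n^3-267n^2+491n-305)A_{n-3}\\&+3(n-3)(101n^2-297n+253)A_{n-4}-9(n-4)(n-3)(37n-66)A_{n-5}\\&+127(n-5)(n-4)(n-3)A_{n-6}.\end{aligned}$$

**(b)** *Up to $\Gamma$-equivalence, exactly eleven algebraic $\tau\in\mathbb H$ satisfy $|x(\tau)|<x_0$ and $[\mathbb Q(x(\tau)):\mathbb Q]\le2$. They are:*

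| $D$ | $\tau$ | $u=1/x(\tau)$ |
|---|---|---|
| $-187$ | $(-17+\sqrt D)/34$ | $-21$ |
| $-323$ | $(-17+\sqrt D)/34$ | $-22-7\sqrt{17}$ |
| $-595$ | $(-17+\sqrt D)/34$ | $-90-21\sqrt{17}$ |
| $-1003$ | $(-17+\sqrt D)/34$ | $-345-84\sqrt{17}$ |
| $-1411$ | $(-17+\sqrt D)/34$ | $-1025-252\sqrt{17}$ |
| $-136$ | $\sqrt D/34$ | $12+3\sqrt{17}$ |
| $-340$ | $\sqrt D/34$ | $29+4\sqrt{85}$ |
| $-408$ | $\sqrt D/34$ | $55+24\sqrt2$ |
| $-408$ | $\sqrt D/68$ | $55-24\sqrt2$ |
| $-427$ | $(\mp7+\sqrt D)/34$ | $30\pm33\sqrt{-7}$ |

**(c)** *For the first nine rows, in the same order,*
$$\frac\kappa\pi=\sum_{n\ge0}A_n\frac{a+bn}{u^{n+2}}$$
*with the following constants.*

| $D$ | $\kappa$ | $a$ | $b$ |
|---|---|---|---|
| $-187$ | $\sqrt{11}$ | $307$ | $748$ |
| $-323$ | $2\sqrt{154\sqrt{17}-634}$ | $1779-195\sqrt{17}$ | $3040$ |
| $-595$ | $214\sqrt{119}-882\sqrt7$ | $9241-1047\sqrt{17}$ | $21280$ |
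| $-1003$ | $\sqrt{1041894\sqrt{17}-4295839}$ | $71065-15096\sqrt{17}$ | $50740$ |
| $-1411$ | $9\sqrt{2038550094\sqrt{17}-8405157343}$ | $74004567-11655082\sqrt{17}$ | $178775028$ |
| $-136$ | $\sqrt{9\sqrt{17}-37}$ | $23-3\sqrt{17}$ | $32$ |
| $-340$ | $261\sqrt5-135\sqrt{17}$ | $21500-788\sqrt{85}$ | $54720$ |
| $-408$ | $539\sqrt6-735\sqrt3$ | $58962-7226\sqrt2$ | $199920$ |
| $-408$ | $2(539\sqrt6+735\sqrt3)$ | $58962+7226\sqrt2$ | $199920$ |

*For $D=-427$,*
$$\frac{\sqrt{14(1267990301\mp85084065\sqrt{-7})}}{\pi}=\sum_{n\ge0}A_n\frac{3370317797\pm95119383\sqrt{-7}+12974719520\,n}{161874\,(30\pm33\sqrt{-7})^n}.$$

**(d)** *In terms of $r$ and $s$,*
$$x=\frac{r(r^2s+8rs-r-s)}{8r^3s-3r^2s+r-s}.$$

This statement makes two corrections to the arXiv text of [HSY]. For $D=-136$, that text has $32-3\sqrt{17}$ in place of $23-3\sqrt{17}$. It also counts the points modulo $\Gamma_0(17)$. Since $x\circ W=x$, eleven is the count modulo $\Gamma$.

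### Previous work

The proof in [HSY] has three large computations.

- The constants come from the method of Chan, Chan and Liu [CCL], which differentiates a modular equation twice. The degrees needed include 35, 59, 83 and 107. These equations are not printed.
- Completeness comes from computing a class polynomial and factoring a resultant for every discriminant $-1555\le D<0$.
- Part (d) comes from checking a $q$-expansion to order 481.

The modular equation method was extended to other levels in [HSY2]. Campbell, Cooper and Ye [CCY] tabulate rational and real quadratic series for the genus zero groups $\Gamma_0(\ell)+$, again on the basis of [CCL]. Hemmecke, Paule and Radu [HPR] give a computer-assisted construction of such series. We know of no earlier proof of the theorem that avoids large symbolic computations.

### What is new

Only the proof is new. It rests on three properties of one nonholomorphic Eisenstein series at CM points: a bound, Galois equivariance, and integrality. The bound reduces completeness to four values of an elementary function. It also controls the conjugates of the constants, which can therefore be identified without computing those conjugates.

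The remaining computations are comparisons of at most five Fourier coefficients, polynomial algebra, arithmetic in quadratic fields, and nine numerical evaluations to at most twelve significant digits.

Several ingredients are known. Formula (5) below is an instance of a general identity; see Cohen and Guillera [CG]. The passage to a linear differential equation in §2 is the standard one, as in [CCY]. Milla [Mi] combined integrality with numerical approximation at level 1 and class number 1. Lemmas 3 and 4 adapt classical arguments about $E_2^*$; see [Ma, Appendix I], [Z, §6] and [Mi]. We also recall related integrality arguments in answers by M. Griffin and D. Loeffler to a question of Milla on MathOverflow. We prove the versions we need.

### Results quoted

We use no result of [HSY]. Besides the basic theory of $\eta$, $E_2$ and the Weierstrass functions, we use the following facts.

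**(F1) The curve $X_0(17)$** [DS, Cr]. It has genus 1, and $W$ exchanges its two cusps. Its elliptic points have order 2. The $n$-th coefficient of $\Omega$ is an integer of absolute value at most $d(n)\sqrt n\le2n$.

The point $\tau$ represents the pair $(E,C)=(\mathbb C/(\mathbb Z\tau+\mathbb Z),\langle1/17\rangle)$. For $\sigma\in\operatorname{Aut}(\mathbb C)$, let $\tau^\sigma$ represent $(E^\sigma,C^\sigma)$. Then $\sigma(f(\tau))=f(\tau^\sigma)$ for every modular function $f$ on $\Gamma_0(17)$ with rational $q$-expansion.

**(F2) Complex multiplication** [Co, Gr]. Let $\mathcal O$ be the order of discriminant $D<0$ in $K=\mathbb Q(\sqrt D)$. If $\operatorname{End}E=\mathcal O$, then $j(E)$ is an algebraic integer of degree $h(D)$.

Suppose the conductor of $\mathcal O$ is prime to 17. The pairs with $\operatorname{End}E=\operatorname{End}(E/C)=\mathcal O$ are the *Heegner points*
$$([\mathfrak a],\mathfrak p)=(\mathbb C/\mathfrak a,\ \mathfrak p^{-1}\mathfrak a/\mathfrak a),$$
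where $[\mathfrak a]\in\operatorname{Pic}\mathcal O$ and $\mathfrak p$ is an ideal of norm 17. The map $W$ sends $([\mathfrak a],\mathfrak p)$ to $([\mathfrak a\mathfrak p^{-1}],\bar{\mathfrak p})$. The group $\operatorname{Aut}(\mathbb C/K)$ fixes $\mathfrak p$ and translates $[\mathfrak a]$ through the surjective Artin map to $\operatorname{Pic}\mathcal O$.

If $D=dd'$ with $d,d'$ coprime fundamental discriminants, then $K(\sqrt d)/K$ is unramified.

**(F3) Small class numbers.** The lists of fields of class number at most 4 [A, Wa] and the class number formula for orders [Co, Theorem 7.24] give the following.

- If 17 divides the conductor, then $h(D)\ge16/3>4$.
- If $h(D)=2$ and $|D|>100$, then $|D|\in\{112,115,123,147,148,187,232,235,267,403,427\}$.
- If $h(D)=4$ and $17\mid D$, then $|D|\in\{68,136,323,340,408,595,1003,1411\}$.

**(F4) Schneider's theorem** [S]. If $\tau$ and $j(\tau)$ are both algebraic, then $\tau$ is imaginary quadratic.

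The proof in [HSY] also relies on the class number lists and on (F4). One further transformation formula, used only for (d), is stated in §6.

## 2. The expansion and a general formula for $1/\pi$

We use the weight 2 action $(f|M)(\tau)=\det M\,(c\tau+d)^{-2}f(M\tau)$. Let $E_2^*=E_2-3/(\pi v)$, and put
$$\phi=\eta(\tau)^2\eta(17\tau)^2,\qquad P=\theta\log\phi^2\in\mathbb Z[[q]],\qquad P^*=P-\frac1{\pi v}.$$
Then
$$8z=17E_2^*(17\tau)-E_2^*(\tau),\qquad 6P^*=17E_2^*(17\tau)+E_2^*(\tau).\tag{1}$$
Hence $z$ has weight 2 on $\Gamma_0(17)$, with $z|W=-z$, and $P^*|T=P^*$ for all $T\in\Gamma$. Also $\phi|T=\pm\phi$. Since $W$ is an involution of a genus one curve with a fixed point, $\Omega|W=-\Omega$.

The function
$$t=\Omega^2/\phi^2=q^{-1}+2+7q+14q^2+29q^3+\cdots\in\mathbb Z((q))$$
is therefore $\Gamma$-invariant and holomorphic on $\mathbb H$, with a simple pole at the only cusp of $\Gamma$. So $t:\Gamma\backslash\mathbb H\to\mathbb C$ is a bijection. Every $\Gamma$-invariant holomorphic function that is meromorphic at the cusp is a polynomial in $t$, determined by its expansion through $q^0$.

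The differential $\Omega\,d\tau$ has no zero on $X_0(17)$. So the zeros of $\Omega$ in $\mathbb H$ are simple and lie at the elliptic points, where every form of weight 2 vanishes. Thus $u=z/\Omega$ and $y=-\theta t/\Omega$ are holomorphic on $\mathbb H$.

For $f$ of weight 2, the function
$$R(f)=\frac{2f\theta^2f-3(\theta f)^2}{f^4}=\frac{2\theta\ell-\ell^2}{f^2},\qquad \ell=\frac{\theta f}{f},$$
has weight 0. Since $t^2/\Omega^4=\phi^{-4}$, the function $t^2R(\Omega)$ is holomorphic on $\mathbb H$. The expansions
$$\begin{aligned}u&=2q^{-1}+5+O(q),\\ y^2&=q^{-4}+2q^{-3}-11q^{-2}-78q^{-1}-264+O(q),\\ -t^2R(\Omega)&=q^{-4}+6q^{-3}+32q^{-2}+146q^{-1}+650+O(q)\end{aligned}$$
now give
$$\begin{gathered}u=2t+1,\qquad y^2=Q(t):=t^4-6t^3-27t^2-28t-16,\\ -t^2R(\Omega)=t^4-2t^3-8t^2-12t-12.\end{gathered}\tag{2}$$

**Proof of (a).** Put $w=4y/u^2$ and $\vartheta=x\,d/dx$. By (2),
$$w^2=G(x),\qquad \theta=\tfrac12wz\,\vartheta.$$
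Since $\Omega=xz$, we have $\theta\Omega/\Omega=\theta z/z+wz/2$. Substitution in the second expression for $R$ gives $4x^2R(\Omega)=4R(z)+\vartheta G-G$. By (2),
$$V:=4R(z)=\frac{3x(2+27x+4x^2+126x^3-222x^4+127x^5)}{(1-x)^2}.$$
With $\mathcal D=w\vartheta$, this says $2z\mathcal D^2z-(\mathcal Dz)^2=Vz^2$. Apply $\mathcal D$ and divide by $2wz$:
$$G\,\vartheta^3z+\tfrac32(\vartheta G)\,\vartheta^2z+\left(\tfrac12\vartheta^2G-V\right)\vartheta z-\tfrac12(\vartheta V)\,z=0.\tag{3}$$
Multiplying by $(1-x)^3$ and taking the coefficient of $x^{n+1}$ gives the recurrence.

For $|x|<x_0$ we have $|G(x)-1|<1$. So (3) has no singularity in $0<|x|<x_0$, and the radius of convergence is at least $x_0$.

On the imaginary axis, $t$ and $w$ are real and $tu^2=z^2/\phi^2>0$. Hence $x>0$ and $G(x)\ge0$, so $x\le x_0$ there. A radius larger than $x_0$ would make $z$ bounded on the whole axis, by analytic continuation. But $z\to\infty$ as $q\to1^-$. ∎

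**Lemma 1.** *If $|q|\le0.08$ or $0<q\le0.16$, then $|x|<x_0$, $z=\sum A_nx^n$ and $w=\sqrt{G(x)}$. This covers all eleven points in (b).*

*Proof.* By (F1),
$$|\Omega-(q-q^2-q^4-2q^5)|\le18|q|^7\qquad(|q|\le0.16).\tag{4}$$
The coefficient of $q^n$ in $z$ lies between $3$ and $3\sigma_1(n)$ for $n\ge1$. If $|q|\le0.08$, this gives $|z|>1.695$, while $|\Omega|<0.0865$. So $|x|<0.0511$.

If $0<q\le0.16$, then $0<\Omega<q-q^2$, so
$$u>\frac{2+3q+9q^2}{q-q^2}>\frac2q+5+14q>19.7>\frac1{x_0}.$$
The region is connected and contains $q=0$, so both identities hold on it by analytic continuation. ∎

Define the $\Gamma$-invariant function
$$\omega=P^*/\theta t.$$
Since $\phi^2=x^2z^2/t$ and $\theta t=-uwz/4$,
$$\frac1{\pi v}=P-P^*=w\,\vartheta z+wz-\Big(\frac1t+\omega\Big)\theta t.$$
In the region of Lemma 1 we therefore have
$$\frac1\pi=4vy\sum_{n\ge0}A_n\frac{n+\lambda}{u^{n+2}},\qquad \lambda=1+\frac u4\Big(\frac1t+\omega\Big),\qquad y=\frac{u^2}4\sqrt{G(x)}.\tag{5}$$
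Each series is thus determined by the two numbers $t(\tau)$ and $\omega(\tau)$.

## 3. Three lemmas

Move $\tau$ and $17\tau$ into the standard fundamental domain of $SL_2(\mathbb Z)$, and let $Y_1,Y_2\ge\sqrt3/2$ be the resulting imaginary parts. Put $S=Y_1+Y_2$, $\rho=\max(Y_1/Y_2,Y_2/Y_1)$, and
$$\mu=\mu(S,\rho)=\Big(1-\frac4{3S}\Big)\Big(\sqrt\rho+\frac1{\sqrt\rho}\Big)e^{\pi S/6}.$$
This function increases in both $S$ and $\rho$.

**Lemma 2 (bound).** *For every $\tau\in\mathbb H$, we have $|u|\sqrt{|t|}\le0.525\,\mu$ and $|P^*/\phi|\le0.7\,\mu$.*

*Proof.* At a point with imaginary part $Y\ge\sqrt3/2$ we have $|q|<0.00434$. The $q$-expansions then give
$$Y|E_2^*|\le|Y-3/\pi|+0.1\le Y-\tfrac23,\qquad |\eta|^2\ge0.991\,e^{-\pi Y/6}.$$
Both $v|E_2^*|$ and $\sqrt v\,|\eta|^2$ are $SL_2(\mathbb Z)$-invariant. Hence
$$\frac{|E_2^*(\tau)|+17|E_2^*(17\tau)|}{|\phi(\tau)|}\le\frac{\sqrt{17}\,(S-4/3)\,e^{\pi S/6}}{0.991^2\sqrt{Y_1Y_2}}\le4.2\,\mu.$$
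Now use (1) and $|z/\phi|=|u|\sqrt{|t|}$. ∎

**Lemma 3 (equivariance).** *Let $\tau$ be imaginary quadratic, with $tuy\ne0$ at $\tau$. Then $\sigma(\omega(\tau))=\omega(\tau^\sigma)$ for all $\sigma\in\operatorname{Aut}(\mathbb C)$. In particular $\omega(\tau)\in\mathbb Q(t(\tau))$.*

*Proof.* For a lattice $L=\mathbb Zl_1+\mathbb Zl_2$ with $l_1/l_2\in\mathbb H$, put $e(L)=\frac{\pi^2}3l_2^{-2}E_2^*(l_1/l_2)$. By Legendre's relation,
$$\zeta_L^*(\xi)=\zeta_L(\xi)-e(L)\xi-\pi\bar\xi/\operatorname{area}(\mathbb C/L)$$
is $L$-periodic. Let $L'\supset L$ have index $n$. Then $\sum_{p\in L'/L}\zeta_L^*(\xi+p)-\zeta_{L'}^*(\xi)$ is periodic, and its poles and its $\bar\xi$ terms cancel. So it is constant. Differentiating at $\xi=0$ gives
$$\Sigma(L'/L):=\sum_{0\ne p\in L'/L}\wp_L(p)=e(L')-n\,e(L).$$

Take $L=\mathbb Z\tau+\mathbb Z$. Apply this with $L'/L=C$, using (1), and then with $L'=\alpha^{-1}L$ for an endomorphism $\alpha\notin\mathbb Z$:
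$$\Sigma(C)=136\cdot\tfrac{\pi^2}3\,z(\tau),\qquad \Sigma(\ker\alpha)=(\alpha^2-\deg\alpha)\cdot\tfrac{\pi^2}3E_2^*(\tau).$$
Since $3P^*=4z+E_2^*$ and $z/\theta t=-u/y$,
$$\omega=-\frac u{3y}\left(4+\frac{136\,\Sigma(\ker\alpha)}{(\alpha^2-\deg\alpha)\,\Sigma(C)}\right).$$
The two sums are sums of abscissae on a Weierstrass model of $E$, and their ratio is unchanged by rescaling the model. So $\sigma$ carries the right side to the same expression for $(E^\sigma,C^\sigma)$ and the endomorphism $\sigma(\alpha)$. That expression is $\omega(\tau^\sigma)$.

If $\sigma$ fixes $t(\tau)$, then $\tau^\sigma\in\Gamma\tau$, so $\sigma$ fixes $\omega(\tau)$. This proves the last claim. ∎

**Lemma 4 (integrality).** *If $\tau$ is imaginary quadratic, then $t(\tau)$ is an algebraic integer. If $17\tau^2+b\tau+c=0$ with $b,c\in\mathbb Z$, and $D=b^2-68c$, then $\sqrt D\,P^*(\tau)/\phi(\tau)$ is also an algebraic integer.*

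*Proof.* Say that a holomorphic function on $\mathbb H$ has an *integral expansion* if it is a Laurent series in some $q^{1/N}$ with finite principal part and algebraic integer coefficients. Suppose that $SL_2(\mathbb Z)$ permutes a finite set of such functions. Their elementary symmetric functions are polynomials in $j$ with algebraic integer coefficients, so each function is integral over $\mathbb Z[j]$. The same holds with $\Gamma$ and $t$ in place of $SL_2(\mathbb Z)$ and $j$.

The group $SL_2(\mathbb Z)$ permutes $t(\tau)$ and the seventeen functions $t(-1/(\tau+k))=t((\tau+k)/17)$. This proves the first claim.

For $n>0$ prime to 17, let $\mathcal M_n$ be the set of integer matrices of determinant $n$ whose lower left entry is divisible by 17. It is stable under conjugation by $\Gamma$. For $M\in\mathcal M_n$ put
$$f_M=n\,(P^*-P^*|M)/\phi.$$
The first column of $M$, divided by its gcd, is the first column of a matrix in $\Gamma_0(17)$. So $M\in\Gamma_0(17)\left(\begin{smallmatrix}l&m\\0&d\end{smallmatrix}\right)$ with $l,d>0$ and $ld=n$. The nonholomorphic terms in $f_M$ cancel, and
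$$f_M(\tau)=\frac{nP(\tau)-l^2P((l\tau+m)/d)}{\phi(\tau)}.$$
Thus the functions $\pm f_M$ are finite in number and have integral expansions. The group $\Gamma$ permutes them, because $f_M\circ T=\pm f_{T^{-1}MT}$. So their values at our point $\tau$ are algebraic integers.

The matrix $M_k=\left(\begin{smallmatrix}k&-c\\17&k+b\end{smallmatrix}\right)$ fixes $\tau$. Its determinant is $\alpha_k\bar\alpha_k\equiv k(k+b)\pmod{17}$, where $\alpha_k=17\tau+k+b$. At $\tau$,
$$f_{M_k}=(\alpha_k\bar\alpha_k-\bar\alpha_k^2)\,P^*/\phi=\bar\alpha_k\sqrt D\,P^*/\phi.$$
Choose $k$ so that $\det M_k$ and $\det M_{k+1}$ are both prime to 17. Subtracting the two values gives $\sqrt D\,P^*/\phi$. ∎

## 4. There are no other points

Since $1/x_0>19.5$ and $u=2t+1$, a point with $|x|<x_0$ has $|t|>9.25$ and $|u|\sqrt{|t|}>59.3$. By Lemma 2,
$$|x|<x_0\quad\Longrightarrow\quad\mu>112.\tag{6}$$
We need four values of $\mu$:
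$$\mu(8,1)<110,\qquad\mu(7.5,5)<112,\qquad\mu(8.2,1)<123,\qquad\mu(8.42,1.5)<142.\tag{7}$$

Let $\tau$ be algebraic, with $|x|<x_0$ and $[\mathbb Q(t):\mathbb Q]\le2$. The sum and product of $j(\tau)$ and $j(17\tau)$ lie in $\mathbb Z[t]$, so both numbers have degree at most 4. By (F4), $\tau$ is imaginary quadratic. By (F3), the conductors of $\operatorname{End}E$ and $\operatorname{End}(E/C)$ are prime to 17. Each divides 17 times the other, so they are equal. Thus $\tau$ is a Heegner point $([\mathfrak a],\mathfrak p)$ of some discriminant $D$.

By (F2), the values of $t$ at the Heegner points of discriminant $D$ form one full set of conjugates. Counting these points modulo $W$ gives
$$[\mathbb Q(t):\mathbb Q]=\begin{cases}h(D)&\text{if 17 splits},\\ h(D)/\operatorname{ord}[\mathfrak p]&\text{if }17\mid D,\end{cases}\tag{8}$$
where $\operatorname{ord}[\mathfrak p]\le2$ in the second case. Moreover $Y_i=\sqrt{|D|}/(2a_i)$, where $a_1,a_2$ are the leading coefficients of the reduced forms in the classes $[\mathfrak a]$ and $[\mathfrak a\mathfrak p^{-1}]$. There are three cases.

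**Case 1: $h(D)\le2$ and $\mathfrak p$ is principal.** An element of norm 17 forces $|D|\le68$, and $h(-68)=4$. Here $\rho=1$ and $S\le\sqrt{|D|}$, so (6) and (7) exclude $|D|\le64$.

For $D=-67$ the class number is 1, so $t\in\mathbb Z$ and $u$ is odd. Then $|x|<x_0$ gives $|u|\sqrt{|t|}\ge21\sqrt{10}>0.525\cdot123$. This contradicts Lemma 2 and (7).

**Case 2: $h(D)=2$ and $\mathfrak p$ is not principal.** Now $\{a_1,a_2\}=\{1,\rho\}$, where $\rho$ is an integer with $2\le\rho\le\sqrt{|D|/3}$. If $|D|\le100$, then $\rho\le5$ and $S\le7.5$, which (6) and (7) exclude.

Among the larger discriminants in (F3), 17 is inert except for $D=-115,-123,-187,-427$. For $-115$ we have $\rho=5$ and $S<6.5$. For $-123$ we have $\rho=3$ and $S<7.4$. Both are excluded.

By (8), there remain one point for $-187$ and two for $-427$. These are the listed points. The two listed for $-427$ are inequivalent, because their $t$-values are complex conjugates and are not real (see the numerical table in §5).

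**Case 3: $h(D)=4$, $17\mid D$, and $\mathfrak p$ is not principal.** For $D=-68$ the ideal $\mathfrak p=(\sqrt{-17})$ is principal. This leaves seven discriminants in (F3), each with two points modulo $\Gamma$.

One is the listed point with denominator 34, whose two classes are $1$ and $[\mathfrak p]$. The *second point* corresponds to the other two classes. Their reduced forms give:

| $D$ | $-136$ | $-323$ | $-340$ | $-408$ | $-595$ | $-1003$ | $-1411$ |
|---|---|---|---|---|---|---|---|
| $a_1,a_2$ | $5,5$ | $3,3$ | $2,10$ | $2,3$ | $5,7$ | $11,11$ | $5,5$ |
| $S<$ | $2.4$ | $6$ | $5.6$ | $8.42$ | $4.2$ | $2.9$ | $7.6$ |

By (6) and (7), every second point is excluded except that of $-408$. This one is the root $\sqrt{-408}/68$ of $34\tau^2+3$, and it is listed.

So no unlisted point occurs. The eleven listed points do satisfy both conditions in (b), by Lemma 1 and (8).

All seven second points have $\mu<142$. Since $23\sqrt{12}>0.525\cdot142$, Lemma 2 also gives
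$$|t|<12\quad\text{and}\quad|P^*/\phi|<100\qquad\text{at every second point}.\tag{9}$$

## 5. The values and the series

It suffices to treat nine points: the listed points $\tau=(-b+\sqrt D)/34$ with $b\in\{0,7,17\}$. At the other two, $t$ and $\omega$ take the conjugate values, by (8) and Lemma 3.

### The field $F=\mathbb Q(t)$

For $D=-187$, (8) gives $F=\mathbb Q$.

For $D=-427$, the field $K(t)$ is the Hilbert class field $\mathbb Q(\sqrt{-7},\sqrt{61})$. Since $t$ is quadratic, not real and not in $K$, we get $F=\mathbb Q(\sqrt{-7})$.

In the other seven cases, $K(t)$ is the subfield of the Hilbert class field fixed by the Artin symbol of $\mathfrak p$. It is therefore the unique unramified quadratic extension of $K$ in which $\mathfrak p$ splits. Factor $D=dd'$ as
$$17\cdot(-8),\quad17\cdot(-19),\quad85\cdot(-4),\quad8\cdot(-51),\quad17\cdot(-35),\quad17\cdot(-59),\quad17\cdot(-83).$$
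In each product, the factor prime to 17 is a square modulo 17. So $\mathfrak p$ splits in $K(\sqrt d)$, and $K(t)=K(\sqrt d)$. Since $q$ and hence $t$ are real, $F=\mathbb Q(\sqrt d)$.

### The quantities to be evaluated

Put $\delta=\sqrt D$ for odd $D$, and $\delta=\sqrt{|D|}$ for $D=-136,-408$. For $D=-340$ put $\delta=\sqrt{340/\varepsilon}$, where $\varepsilon=(9+\sqrt{85})/2$ is a unit. In every case $\delta^2\in F$, and $\delta/\sqrt D$ is an algebraic unit. Define
$$\beta=\delta\,\theta t/\phi,\qquad\gamma=\delta\,P^*/\phi.$$
Then
$$\beta^2=\delta^2\,t\,Q(t),\qquad\omega=\gamma/\beta.\tag{10}$$
By Lemma 4, $t$ and $\gamma$ are algebraic integers. We shall prove that the exact values are as follows.

| $D$ | $t$ | $Q(t)$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|
| $-187$ | $-11$ | $19652$ | $6358$ | $1292$ |
| $-323$ | $-\frac{23+7\sqrt{17}}2$ | $850(317+77\sqrt{17})$ | $1615(21+5\sqrt{17})$ | $34(87+23\sqrt{17})$ |
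| $-595$ | $-\frac{91+21\sqrt{17}}2$ | $85(441+107\sqrt{17})^2$ | $595(1571+381\sqrt{17})$ | $34(789+191\sqrt{17})$ |
| $-1003$ | $-173-42\sqrt{17}$ | $1700(4295839+1041894\sqrt{17})$ | $10030(3550+861\sqrt{17})$ | $68(4015+974\sqrt{17})$ |
| $-1411$ | $-513-126\sqrt{17}$ | $68(8405157343+2038550094\sqrt{17})$ | $8466(76216+18485\sqrt{17})$ | $68(24904+6043\sqrt{17})$ |
| $-136$ | $\frac{11+3\sqrt{17}}2$ | $68(37+9\sqrt{17})$ | $-68(21+5\sqrt{17})$ | $68(4+\sqrt{17})$ |
| $-340$ | $14+2\sqrt{85}$ | $272(29+3\sqrt{85})^2$ | $-272(55+7\sqrt{85})$ | $68(27+\sqrt{85})$ |
| $-408$ | $27+12\sqrt2$ | $3400(15+11\sqrt2)^2$ | $-2040(59+41\sqrt2)$ | $68(103+68\sqrt2)$ |
| $-427$ | $\frac{29+33\sqrt{-7}}2$ | $1525(45-11\sqrt{-7})^2$ | $305(-49+363\sqrt{-7})$ | $-14762-2114\sqrt{-7}$ |

Write $t_0$ and $\gamma_0$ for the entries in the columns $t$ and $\gamma$. They are integers of $F$.

### Approximate values

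At all nine points, $|q|<0.116$ and $|\delta|<38$. Use the truncations
$$\begin{gathered}\Omega\approx q-q^2-q^4-2q^5,\qquad\phi\approx e^{3\pi i\tau}(1-q-q^2+q^5+q^7)^2,\\ P^*\approx3-\frac1{\pi v}-4\sum_{n=1}^{11}\sigma_1(n)q^n.\end{gathered}$$
The error in $\Omega$ is bounded by (4). By the pentagonal number theorem, $\prod(1-q^n)(1-q^{17n})$ differs from $1-q-q^2+q^5+q^7$ by less than $2|q|^{12}$, and both have modulus above $0.87$. The coefficient of $q^n$ in $P$ has absolute value at most $8\sigma_1(n)\le4n(n+1)$, so the error in $P^*$ is below $730|q|^{12}$. Also $|P^*|<4$.

It follows that the error in $t=\Omega^2/\phi^2$ is below $0.002$. The error in $\gamma$ is below
$$38\cdot0.87^{-2}\cdot750\,|q|^{21/2}<10^{-5}.$$
The truncations give the following values, rounded as shown.

| $D$ | $q$ | $t$ | $\gamma$ |
|---|---|---|---|
| $-187$ | $-e^{-\pi\sqrt{11/17}}$ | $-11.00$ | $1292.00$ |
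| $-323$ | $-e^{-\pi\sqrt{19/17}}$ | $-25.93$ | $6182.26860$ |
| $-595$ | $-e^{-\pi\sqrt{35/17}}$ | $-88.79$ | $53601.44793$ |
| $-1003$ | $-e^{-\pi\sqrt{59/17}}$ | $-346.17$ | $546101.53180$ |
| $-1411$ | $-e^{-\pi\sqrt{83/17}}$ | $-1032.51$ | $3387755.05610$ |
| $-136$ | $e^{-2\pi\sqrt{2/17}}$ | $11.68$ | $552.37118$ |
| $-340$ | $e^{-2\pi\sqrt{5/17}}$ | $32.44$ | $2462.92902$ |
| $-408$ | $e^{-2\pi\sqrt{6/17}}$ | $43.97$ | $13543.32351$ |
| $-427$ | $e^{-\pi(\sqrt{427}+7i)/17}$ | $14.50+43.65i$ | $-14762.00-5593.12i$ |

Comparing the two tables gives $|t-t_0|<0.02$ and $|\gamma-\gamma_0|<1$ in every row. In the seven rows where $F$ is real quadratic, it gives $|\gamma-\gamma_0|<10^{-4}$.

### Exact values

An algebraic integer whose norm has absolute value below 1 is zero. We apply this twice. When $F$ is real quadratic, let $\sigma\in\operatorname{Aut}(\mathbb C)$ be nontrivial on $F$, so that $\tau^\sigma$ is the second point.

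*The value of $t$.* If $F$ is $\mathbb Q$ or $\mathbb Q(\sqrt{-7})$, then $|t-t_0|<1$ already gives $t=t_0$. Otherwise $|\sigma t|<12$ by (9), and $|\sigma t_0|<12$ by inspection. So the norm of $t-t_0$ has absolute value below $0.02\cdot24<1$, and $t=t_0$. Since $u=2t+1$, this completes (b).

*The value of $\beta$.* Equation (10) now gives the tabulated $\beta$ up to sign. The sign follows from $\beta=-\delta y\,\Omega/\phi$. For real $q$ we have $\delta/\phi>0$ and $y>0$, so $\beta$ has the sign of $-q$. For $D=-427$, the branch in (5) is $y=5\sqrt{61}(-45+11\sqrt{-7})$. The square root $\Omega/\phi$ of $t$ is the one near $e^{-\pi i\tau}$, namely $(11+3\sqrt{-7})/2$.

In every case $\beta\in F$. By Lemma 3, $\gamma=\beta\omega$ is therefore an integer of $F$.

*The value of $\gamma$.* Again the cases $\mathbb Q$ and $\mathbb Q(\sqrt{-7})$ are immediate. In the other cases, (10) and Lemma 3 give
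$$(\sigma\gamma)^2=\sigma(\delta^2)\cdot\big(tQ(t)\omega^2\big)(\tau^\sigma)=\sigma(\delta^2)\cdot(P^*/\phi)^2(\tau^\sigma).$$
We have $|\sigma(\delta^2)|\le340\varepsilon<56^2$, so (9) gives $|\sigma\gamma|<5600$. By inspection, $|\sigma\gamma_0|<1300$. The norm of $\gamma-\gamma_0$ therefore has absolute value below $10^{-4}\cdot6900<1$. So $\gamma=\gamma_0$.

### Proof of (c)

Substitute the exact values in (5). This gives
$$\frac ab=1+\frac u4\Big(\frac1t+\frac\gamma\beta\Big),\qquad\kappa=\frac b{4vy},$$
where $b$ is a free normalizing factor, and $y=\sqrt{Q(t)}$ when $q$ is real. These are the constants in (c).

For example, $D=-187$ gives
$$\frac ab=1-\frac{21}4\Big(-\frac1{11}+\frac{38}{187}\Big)=\frac{307}{748},\qquad4vy=68\sqrt{11}=\frac{748}{\sqrt{11}}.$$
For the corrected row $D=-136$, we have $1/t=(3\sqrt{17}-11)/16$ and $\gamma/\beta=(1-\sqrt{17})/16$. Hence
$$\frac ab=1+\frac{(12+3\sqrt{17})(\sqrt{17}-5)}{32}=\frac{23-3\sqrt{17}}{32},\qquad(4vy)^2=\frac{32^2}{9\sqrt{17}-37}.$$
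For $D=-427$, which is normalized differently, the substitution gives
$$\lambda=\frac{3370317797+95119383\sqrt{-7}}{12974719520},\qquad\frac{12974719520}{161874}\cdot\frac{u^2}{4vy}=\sqrt7\,(50555-1683\sqrt{-7}).$$
The last number is the square root in (c) with the upper sign. The lower sign follows by complex conjugation. ∎

## 6. Proof of (d)

For $17\nmid g$ put
$$e_g=q^{17B(g/17)/2}\prod_{n\ge1}(1-q^{17(n-1)+g})(1-q^{17n-g}),\qquad B(X)=X^2-X+\tfrac16.$$
We quote three properties from Yang [Y, Corollary 2 and Lemma 2].

- We have $e_{g+17}=e_{-g}=-e_g$.
- For $T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(17)$ with $c>0$, we have $e_g\circ T=\epsilon_T\,e^{\pi i(g^2ab/17-gb)}e_{ag}$, where $\epsilon_T$ does not depend on $g$.
- All the $e_g$ have the same order at the cusps above $0$.

Now $r=\prod_{g=1}^8e_g^{\chi(g)}$. Over this range, $\sum\chi(g)=0$, $\sum g\chi(g)=-6$ and $\sum g^2\chi(g)=-34$. So $r\circ T=\prod e_{ag}^{\chi(g)}$. This depends only on $a$ modulo 17, and it equals $-1/r$ for the primitive root $a=3$. Also $r$ is finite and nonzero at the cusps above $0$.

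Put $m=1/r-r$ and $p=1/r+r$. Then $m$ is $\Gamma_0(17)$-invariant, while $p$ has character $\chi$. The eta quotient $1/s$ also has character $\chi$, and it has a double zero at the cusp $0$. We claim that
$$p/s=m^2+8m+8-2u(m-8),\qquad(2u+m)/s=p(m-8).\tag{11}$$
We have
$$\begin{aligned}q^2m&=1+q+2q^2+q^3+2q^4+O(q^5),&q^2/s&=1-3q+5q^3+O(q^5),\\ q^2p&=1+q+2q^2+q^3+4q^4+O(q^5),&qu&=2+5q+14q^2+28q^3+O(q^4).\end{aligned}$$
Both sides of the first identity are therefore $q^{-4}-2q^{-3}-q^{-2}+6+O(q)$. Their difference is a function on $X_0(17)$ with at most one simple pole, at $0$. The genus is 1, so the difference is constant, and hence zero.

Both sides of the second identity are $q^{-4}+2q^{-3}-3q^{-2}-2q^{-1}-4+O(q)$. The square of their difference is a function on $X_0(17)$ with no pole, and it vanishes at $\infty$. So it too is zero.

Subtracting one identity in (11) from the other and rearranging gives
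$$u\Big(r+8-\frac1r-\frac1s\Big)=8r-3+\frac1{rs}-\frac1{r^2}.$$
Multiplying by $r^2s$ gives (d). This completes the proof of the theorem. ∎

## References

[A] S. Arno, The imaginary quadratic fields of class number 4, *Acta Arith.* 60 (1992), 321–334.

[CCL] H. H. Chan, S. H. Chan and Z.-G. Liu, Domb's numbers and Ramanujan–Sato type series for $1/\pi$, *Adv. Math.* 186 (2004), 396–410.

[CCY] J. M. Campbell, S. Cooper and D. Ye, Quadratic irrational analogues of Ramanujan's series for $1/\pi$, arXiv:2602.09352.

[CG] H. Cohen and J. Guillera, Rational hypergeometric Ramanujan identities for $1/\pi^c$: survey and generalizations, arXiv:2101.12592.

[Co] D. A. Cox, *Primes of the Form $x^2+ny^2$*, Wiley, 1989.

[Cr] J. E. Cremona, *Algorithms for Modular Elliptic Curves*, 2nd ed., Cambridge University Press, 1997.

[DS] F. Diamond and J. Shurman, *A First Course in Modular Forms*, Springer, 2005.

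[Gr] B. H. Gross, Heegner points on $X_0(N)$, in *Modular Forms (Durham, 1983)*, Horwood, 1984, 87–105.

[HPR] R. Hemmecke, P. Paule and S. Radu, Computer-assisted construction of Ramanujan–Sato series for 1 over $\pi$, preprint, 2025.

[HSY] T. Huber, D. Schultz and D. Ye, Level 17 Ramanujan–Sato series, arXiv:1711.00459.

[HSY2] T. Huber, D. Schultz and D. Ye, Ramanujan–Sato series for $1/\pi$, *Acta Arith.* 207 (2023), 121–160.

[Ma] D. Masser, *Elliptic Functions and Transcendence*, Lecture Notes in Math. 437, Springer, 1975.

[Mi] L. Milla, A detailed proof of the Chudnovsky formula with means of basic complex analysis, arXiv:1809.00533.

[S] Th. Schneider, Arithmetische Untersuchungen elliptischer Integrale, *Math. Ann.* 113 (1937), 1–13.

[Wa] M. Watkins, Class numbers of imaginary quadratic fields, *Math. Comp.* 73 (2004), 907–938.

[Y] Y. Yang, Transformation formulas for generalized Dedekind eta functions, *Bull. London Math. Soc.* 36 (2004), 671–682.

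[Z] D. Zagier, Elliptic modular forms and their applications, in *The 1-2-3 of Modular Forms*, Springer, 2008, 1–103.
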